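\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\FJ}{\mathcal{F}\!\mathcal{J}_A}
\newcommand{\VCY}{\mathcal{VCY}}
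\newcommand{\VAB}{\mathcal{VAB}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\FS}{\mathit{FS}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\trans}{trans}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\title[Flasque coefficients and the Farrell--Jones Conjecture]{Flasque coefficients and the Farrell--Jones Conjecture for $A$--theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

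\begin{abstract}
We give a short proof of the theorem of Enkelmann, L\"uck, Pieper, Ullmann and Winges on the Farrell--Jones Conjecture for $A$--theory with coefficients and finite wreath products. It covers all their groups and inheritance properties. The new step is to tensor the coefficients with an infinite tensor power of the category of countable spectra. This leaves the cofiber of the assembly map unchanged and produces an Eilenberg swindle over every subgroup in the family. Of controlled algebra, one excision lemma then suffices.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is a short proof of the following theorem of Enkelmann, L\"uck, Pieper, Ullmann and Winges \cite[Theorem~1.1]{ELPUW}.

\begin{theorem}[Main result]\label{thm:main}
Write $\FJ$ for the class of those groups which satisfy the Farrell--Jones Conjecture~\ref{con:FJ} for non-connective $A$--theory with coefficients and finite wreath products.
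\begin{enumerate}
\item\label{main:groups} The following groups lie in $\FJ$:
\begin{itemize}
\item hyperbolic groups;
\item $\CAT(0)$--groups;
\item virtually poly-cyclic groups;
\item cocompact lattices in almost connected Lie groups;
\item fundamental groups of manifolds of dimension at most $3$, which may be non-compact and may have boundary.
\end{itemize}
\item\label{main:inheritance} The class $\FJ$ is closed under
\begin{itemize}
\item finite direct products and finite free products;
\item subgroups;
\item overgroups of finite index;
\item colimits of directed systems with arbitrary structure maps.
\end{itemize}
Moreover, a group $G$ lies in $\FJ$ if there is an epimorphism $p\colon G\to Q$ such that $\FJ$ contains $Q$, the kernel of $p$, and $p^{-1}(C)$ for all infinite cyclic $C\subseteq Q$.
\end{enumerate}
\end{theorem}

As in \cite{BL-flow}, a $\CAT(0)$--group is a group acting properly, cocompactly and isometrically on a finite-dimensional $\CAT(0)$--space. The conjecture goes back to Farrell and Jones \cite{FJ}. For a free $G$--CW--complex $Z$, it asserts that the assembly map
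\[
H^G_n(E_{\VCY}(G);\bfA^G_Z)\to\pi_n(\bfA(Z/G))
\]
for the family of virtually cyclic subgroups is bijective for all $n\in\ZZ$.

The proof in \cite{ELPUW} adapts the methods of \cite{BLR,BL-Borel,Wegner} to controlled retractive spaces. It rests on the work of Ullmann--Winges \cite{UW}, which supplies an obstruction category with continuous control at infinity, a squeezing theorem, and the poly-cyclic case. Bunke--Kasprowski--Winges \cite{BKW} later proved the conjecture for these and further groups with coefficients in $\infty$--categories. Theirs is the proof closest to ours. It uses the coarse homology theories of \cite{BCKW}, equips them with a multiplicative structure, and imports the transfer from controlled CW--complexes.

Both proofs have to relate controlled categories to a homology theory. We avoid this by changing the coefficients first. Let $\cK$ be the category of countable spectra, and let $S$ be the disjoint union of the orbits $G/H$ with $H$ virtually cyclic. For a stable $\infty$--category $\cC$ with $G$--action, we show in Proposition~\ref{prop:obstruction} that the cofiber of the assembly map is
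\[
\bfK\bigl((\cC\otimes\cK^{\otimes S})_{hG}\bigr).
\]
A subgroup which fixes $s\in S$ commutes with the Eilenberg swindle in the tensor factor indexed by $s$. For such coefficients, the target of the transfer has a finite filtration in which each subquotient carries an Eilenberg swindle, so its $K$--theory vanishes. We therefore need no control at infinity, no homotopy invariance or squeezing theorem for controlled categories, and no multiplicative structure on $K$--theory.

The transfer also becomes simpler. It is the diagram of preimages of subsets under an almost equivariant map. No homotopy coherent actions on spaces occur, even for $\CAT(0)$--groups.

We use no lemma of \cite{ELPUW,UW,BKW} and no known case of the conjecture. About $K$--theory we use only that it preserves filtered colimits and exact sequences, together with the description of $A$--theory by stable $\infty$--categories. As in the earlier proofs, the geometric input is quoted: the long covers of \cite{BLR-cover,KR}, the basic properties of the spaces which they cover, a theorem of Oliver on finite group actions, and the structure theory of lattices and $3$--manifolds.

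Several ideas come from elsewhere. Transferring to gain control is the strategy of Farrell and Jones. Sequences modulo finitely many terms are used in \cite{BLR,BKW}. The view of the transfer as the action of a controlled object is credited to Bartels in \cite{BKW}. Controlled objects are modelled by functors on a poset of subsets in \cite{BCKW}, and our excision lemma is a form of the Karoubi filtration argument \cite{CP}. Meyer--Nest \cite{MN} express the Baum--Connes Conjecture as a vanishing statement for coefficients which are trivial over small subgroups. Kranz--Nishikawa \cite{KN} use the Farrell--Jones Conjecture to compute the $K$--theory of infinite tensor powers in terms of finite subsets. We do not know of an earlier use of such powers to prove the conjecture.

Section~\ref{sec:conjecture} states the conjecture, and Section~\ref{sec:inheritance} proves the inheritance properties. Hyperbolic groups and $\CAT(0)$--groups are treated in Section~\ref{sec:proof}, except that the transfer is constructed in Section~\ref{sec:transfer}. Section~\ref{sec:rest} deals with the remaining groups.

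\section{The Isomorphism Conjecture}\label{sec:conjecture}

In this section we fix notation and formulate the conjecture. We use the language of $\infty$--categories, and colimits are homotopy colimits. For a space $Y$ and an object $c$ of a cocomplete $\infty$--category, $Y\otimes c$ is the colimit of the constant diagram of shape $Y$ with value $c$. Mapping spectra are denoted by $\map$.

\subsection{Categories with group action}

Let $\Cat$ be the $\infty$--category of small, idempotent complete, stable $\infty$--categories and exact functors. It is cocomplete. Its tensor product preserves colimits in each variable, and the unit is the category $\Sp^\omega$ of finite spectra. A sequence $\cA\to\cB\to\cC$ is \emph{exact} if the first functor is fully faithful and $\cC$ is its cofiber, that is, the idempotent completion of the Verdier quotient. Non-connective $K$--theory $\bfK\colon\Cat\to\Sp$ preserves filtered colimits and sends exact sequences to fiber sequences. See \cite{BGT} for all of this.

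A \emph{$G$--category} is a functor $BG\to\Cat$, and a \emph{$G$--functor} is a morphism of such. We put $\bfK^G(\cC):=\bfK(\cC_{hG})$. The categories $\cC_{hG}$ and $\cC\otimes\cD$ are generated by the objects of $\cC$ and by the objects $c\otimes d$, respectively, and
\begin{equation}\label{eq:maps}
\begin{split}
\map_{\cC_{hG}}(c,c')&\simeq\textstyle\bigoplus_{g\in G}\map_\cC(c,gc'),\\
\map_{\cC\otimes\cD}(c\otimes d,c'\otimes d')&\simeq\map_\cC(c,c')\otimes\map_\cD(d,d').
\end{split}
\end{equation}
Hence both constructions preserve fully faithful functors, and therefore exact sequences. So $\bfK^G$ preserves filtered colimits and exact sequences of $G$--categories. As usual, it follows that $\bfK^G$ preserves direct sums and is additive on cofiber sequences of $G$--functors.

\begin{definition}
A \emph{swindle} on a $G$--category $\cC$ is a $G$--functor $\Theta\colon\cC\to\cC$ with an equivalence of $G$--functors $\Theta\simeq\id\oplus\,\Theta$. We call $\cC$ \emph{flasque} if it has a swindle.

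Let $\cF$ be a family of subgroups of $G$. We call $\cC$ \emph{$\cF$--flasque} if it is flasque as an $H$--category for each $H\in\cF$.
\end{definition}

By additivity, $\bfK^G$ vanishes on flasque $G$--categories.

Suppose that a $G$--category $\cD$ is generated by thick subcategories $\cD_t$, indexed by a $G$--set $T$, such that $g\cD_t=\cD_{gt}$ and all mapping spectra between different $\cD_t$ vanish. Then $\cD=\bigoplus_t\cD_t$. It is the sum, over representatives $t$ of the orbits, of the $G$--categories induced from the $G_t$--categories $\cD_t$. In this situation we say that $\cD$ \emph{splits over $T$}.

We will compute morphisms in Verdier quotients as follows.

\begin{lemma}\label{lem:quotient}
Let $\cN$ be a full stable subcategory of a stable $\infty$--category $\cA$, and let $a,b\in\cA$.
\begin{enumerate}
\item\label{quot:pro} Let $(a^i\to a)_i$ be a cofiltered system of morphisms with cofibers in $\cN$. If $\colim_i\map(a^i,-)$ vanishes on $\cN$, then $\map_{\cA/\cN}(a,b)\simeq\colim_i\map(a^i,b)$.
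\item\label{quot:ind} Let $b\to\bar b$ be a morphism in $\Ind(\cA)$ with fiber in $\Ind(\cN)$. If $\map(-,\bar b)$ vanishes on $\cN$, then $\map_{\cA/\cN}(a,b)\simeq\map(a,\bar b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b'\to b$ be the coreflection of $b$ into $\Ind(\cN)$. By \cite[Theorem~I.3.3]{NS} there is a fiber sequence
\[
\map(-,b')\to\map_\cA(-,b)\to\map_{\cA/\cN}(-,b).
\]
For (\ref{quot:pro}), evaluate it at $a^i$ and take the colimit. In (\ref{quot:ind}), $b'$ is the fiber of $b\to\bar b$.
\end{proof}

\subsection{The assembly map}

Let $\cF$ be a family of subgroups of $G$. Choose a $G$--set $S$ such that $\cF$ consists of the subgroups with a fixed point in $S$, for instance $\coprod_{H\in\cF}G/H$. The powers $S^{p+1}$ form a simplicial $G$--set whose realization is a model for $E_\cF(G)$. The \emph{assembly map} of a $G$--category $\cC$ is
\begin{equation}\label{eq:assembly}
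\bigl|\bfK^G(S^{\bullet+1}\otimes\cC)\bigr|\to\bfK^G(\cC).
\end{equation}
It is an equivalence if $G\in\cF$, since a fixed point provides an extra degeneracy.

The non-connective $A$--theory of a space $X$ is $\bfA(X)=\bfK(X\otimes\Sp^\omega)$. This functor preserves disjoint unions and filtered colimits. If $Z$ is a $G$--space and $\cC=Z\otimes\Sp^\omega$, then \eqref{eq:assembly} becomes
\begin{equation}\label{eq:A-assembly}
\bigl|\bfA\bigl((S^{\bullet+1}\times Z)_{hG}\bigr)\bigr|\to\bfA(Z_{hG}).
\end{equation}
We may take $Z$ to be a free $G$--CW--complex. Then \eqref{eq:A-assembly} is the Davis--L\"uck assembly map \cite{DL} of the functor $\bfA^G_Z\colon G/H\mapsto\bfA(Z/H)$. For the agreement of this functor with the model used in \cite{ELPUW}, see \cite[Example~1.9 and Corollary~7.71]{BCKW} and the introduction of \cite{BKW}.

We say that $(G,\cF)$ satisfies the \emph{Isomorphism Conjecture} if \eqref{eq:A-assembly} is an equivalence for all $Z$. Let $\VCY$ be the family of virtually cyclic subgroups, and let $\VAB$ be the family of finitely generated virtually abelian subgroups.

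\begin{conjecture}[Farrell--Jones Conjecture for $A$--theory with coefficients and finite wreath products]\label{con:FJ}
For every finite group $F$, the pair $(G\wr F,\VCY)$ satisfies the Isomorphism Conjecture. Here $G\wr F=G^F\rtimes F$.
\end{conjecture}

\section{Inheritance properties}\label{sec:inheritance}

In this section we prove Theorem~\ref{thm:main}~(\ref{main:inheritance}). The arguments are the standard ones, compare \cite{BEL} and \cite[Section~5]{ELPUW}, but \eqref{eq:A-assembly} makes them short.

\subsection{Changing the group and the family}

\begin{lemma}\label{lem:inheritance}
The Isomorphism Conjecture has the following properties.
\begin{enumerate}
\item\label{inh:pull} Let $\varphi\colon H\to G$ be a homomorphism. If it holds for $(G,\cF)$, then it holds for $(H,\varphi^*\cF)$, where $\varphi^*\cF$ consists of the subgroups with image in $\cF$.
\item\label{inh:trans} If it holds for $(G,\cF')$, and for $(H,\cF|_H)$ for all $H\in\cF'$, then it holds for $(G,\cF)$. In particular, it passes from a family to any larger one.
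\item\label{inh:colim} If it holds for $(G_i,\VCY)$ for all members of a directed system, then it holds for $(\colim_iG_i,\VCY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{inh:pull}) For an $H$--space $Z$, consider the $G$--space $Z'=(G\times Z)_{hH}$. We have $(T\times Z')_{hG}\simeq(\varphi^*T\times Z)_{hH}$, naturally in the $G$--set $T$. Thus the assembly maps for $Z$ and $Z'$ agree.

(\ref{inh:trans}) Let $S$ and $S'$ be $G$--sets defining $\cF$ and $\cF'$. Consider the spectra
\[
\bfA\bigl((S^{p+1}\times S'^{\,q+1}\times Z)_{hG}\bigr),\qquad p,q\geq-1.
\]
For fixed $p\geq-1$, their realization over $q\geq0$ is the term with $q=-1$, by the first hypothesis. For fixed $q\geq0$, their realization over $p\geq0$ is the term with $p=-1$, by the second hypothesis applied to each orbit of $S'^{\,q+1}$. Hence the realization over $p,q\geq0$ maps by equivalences to both the source and the target of \eqref{eq:A-assembly}.

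(\ref{inh:colim}) Let $\varphi_i\colon G_i\to G$ be the maps to the colimit. Since $BG\simeq\colim_iBG_i$, we have $W_{hG}\simeq\colim_iW_{hG_i}$ for every $G$--space $W$. So the assembly map for $(G,\VCY)$ is the colimit of the assembly maps for $(G_i,\varphi_i^*\VCY)$. These are equivalences by (\ref{inh:trans}).
\end{proof}

\subsection{Proof of assertion (\ref{main:inheritance}) of Theorem~\ref{thm:main}}

We use that $\CAT(0)$--groups lie in $\FJ$. This is Theorem~\ref{thm:cat0}, whose proof is independent of the present section. For the moment, call $G$ \emph{good} if $(G,\VCY)$ satisfies the Isomorphism Conjecture. By Lemma~\ref{lem:inheritance}, subgroups and directed colimits of good groups are good. Moreover, $G$ is good if it maps to a good group in such a way that the preimages of all virtually cyclic subgroups are good.

\emph{Subgroups and colimits.} The functor $-\wr F$ preserves both.

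\emph{Overgroups of finite index.} Let $H\in\FJ$ have finite index in $G$. We may assume that $H$ is normal, with quotient $F'$. Then $G$ embeds in $H\wr F'$. So $G\wr F$ embeds in $(H\wr F')\wr F$, which embeds in the good group $H\wr(F'\wr F)$. Since $\ZZ^k$ is a $\CAT(0)$--group, it follows that finitely generated virtually abelian groups lie in $\FJ$.

\emph{Direct products.} A product of two good groups is good. Indeed, projecting to one factor and then to the other reduces this to a product of two virtually cyclic groups, which is virtually abelian. Now use $(G_1\times G_2)\wr F\subseteq(G_1\wr F)\times(G_2\wr F)$.

\emph{Extensions.} Let $p\colon G\to Q$ be as in the theorem. Then $p^{-1}(C)\in\FJ$ also for finite cyclic $C$, as it contains the kernel with finite index. A virtually cyclic subgroup $V\subseteq Q\wr F$ has a cyclic subgroup of finite index inside $Q^F$. Let $C_f\subseteq Q$, $f\in F$, be the projections of this cyclic group. The preimage of $V$ in $G\wr F$ has a subgroup of finite index contained in $\prod_fp^{-1}(C_f)$, so it lies in $\FJ$. Hence $G\wr F$ is good.

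\emph{Free products.} By Kurosh's theorem, the preimage of a trivial or infinite cyclic subgroup under $G_1*G_2\to G_1\times G_2$ is free. Free groups are directed unions of $\CAT(0)$--groups, so the statement on extensions applies. \qed

\section{Proof of the conjecture for hyperbolic and CAT(0)--groups}\label{sec:proof}

In this section and the next, $G$ is countable and $\cF$ is a family which is \emph{closed under overgroups of finite index} in $G$. Examples are $\VCY$ and $\VAB$.

\subsection{Transfer spaces}

For a $G$--set $S$, let $\Delta_N(S)$ be the $G$--space of probability measures on $S$ supported on at most $N$ points, with the $\ell^1$--metric $d$. The next definition is a variant of transfer reducibility \cite{BL-Borel}.

\begin{definition}\label{def:transfer-space}
Let $N\geq1$, let $\sigma\subseteq G$ be finite and let $\epsilon>0$. A $G$--space $Y$ is an \emph{$(N,\sigma,\epsilon)$--transfer space over $\cF$} if there are a subspace $X\subseteq Y$, a $G$--set $S$ with stabilizers in $\cF$, and a continuous map $f\colon Y\to\Delta_N(S)$ such that
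\begin{enumerate}
\item\label{ts:finite} $X$ is a retract of a finite simplicial complex of dimension at most $N$;
\item\label{ts:equiv} $d(f(gy),gf(y))\leq\epsilon$ for all $y\in X$ and $g\in\sigma$;
\item\label{ts:retract} there is a strong deformation retraction of $Y$ onto $X$ which keeps $gX$ inside itself for each $g\in\sigma$, and whose tracks have images under $f$ of diameter at most $\epsilon$.
\end{enumerate}
\end{definition}

Condition (\ref{ts:retract}) is empty if $X=Y$. This will be the case except for $\CAT(0)$--groups.

Let $\cC$ be a $G$--category. If $Y$ is a $G$--space whose underlying space is finitely dominated, then $c\mapsto Y\otimes c$ is a $G$--functor $\cC\to\cC$. Let $[Y]$ be the induced endomorphism of $\pi_*\bfK^G(\cC)$. If a $G$--map $Y\to Y'$ is a non-equivariant homotopy equivalence, then $[Y]=[Y']$. In particular, $[Y]=\id$ for contractible $Y$.

The main result of this section is the following theorem. It will also give the poly-cyclic case.

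\begin{theorem}[Vanishing of transfers]\label{thm:vanishing}
Let $\cC$ be an $\cF$--flasque $G$--category, let $x\in\pi_*\bfK^G(\cC)$ and let $N\geq1$. Then there are a finite set $\sigma\subseteq G$ and $\epsilon>0$ such that $[Y]x=0$ for every $(N,\sigma,\epsilon)$--transfer space $Y$ over $\cF$.
\end{theorem}

\begin{corollary}\label{cor:criterion}
Suppose there is an $N$ such that contractible $(N,\sigma,\epsilon)$--transfer spaces over $\cF$ exist for all $\sigma$ and $\epsilon$. Then $(G,\cF)$ satisfies the Isomorphism Conjecture.
\end{corollary}

Both are proved in Section~\ref{subsec:main}.

\subsection{The obstruction category}

\begin{proposition}\label{prop:obstruction}
For every $G$--category $\cC$ there is an $\cF$--flasque $G$--category $\cC'$ such that the cofiber of the assembly map \eqref{eq:assembly} of $\cC$ is equivalent to $\bfK^G(\cC')$.
\end{proposition}

\begin{proof}
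Denote the cofiber by $\bfO(\cC)$. The functor $\bfO$ preserves filtered colimits and exact sequences. If $\cD$ is induced from $H\in\cF$, then its assembly map is an assembly map for the group $H$ and the family of all its subgroups, and hence is an equivalence. So $\bfO$ vanishes on $G$--categories which split over a $G$--set with stabilizers in $\cF$.

Let $\cK$ be the symmetric monoidal category of countable, that is $\omega_1$--compact, spectra. It contains $\Sp^\omega$ as a full subcategory and has the swindle $k\mapsto\bigoplus_{\mathbb N}k$. With $S$ as in \eqref{eq:assembly}, put
\[
\cR:=\cK^{\otimes S}=\colim_{I\subseteq S\text{ finite}}\cK^{\otimes I},\qquad\cC':=\cC\otimes\cR.
\]
Thus $\cR$ is the $S$--fold coproduct of $\cK$ among commutative algebras in $\Cat$, and $G$ acts on it through $S$. The functors in the colimit insert the sphere spectrum $\mathbb S$ and are fully faithful.

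A subgroup $H\in\cF$ fixes some $s\in S$. As an $H$--category, $\cC'$ is then the tensor product of $\cK$, with trivial action, and $\cC\otimes\cK^{\otimes(S\smallsetminus\{s\})}$. So $\cC'$ is $\cF$--flasque. Since the stabilizers of $S^{p+1}$ lie in $\cF$, the source of its assembly map vanishes. Hence $\bfO(\cC')\simeq\bfK^G(\cC')$.

It remains to show that $\bfO(\cC)\simeq\bfO(\cC')$. Let $\cR_j\subseteq\cR$ be the thick subcategory generated by the $\cK^{\otimes I}$ with $|I|\leq j$. Then $\cR_0=\Sp^\omega$ and $\cR=\colim_j\cR_j$. We claim that for $j\geq1$ the cofiber of $\cR_{j-1}\to\cR_j$ splits over the set of $j$--element subsets of $S$. The stabilizer of such a subset lies in $\cF$, because a subgroup of finite index fixes a point of $S$. So the claim implies $\bfO(\cC\otimes\cR_{j-1})\simeq\bfO(\cC\otimes\cR_j)$, and this finishes the proof.

To prove the claim, we have to show that the images of the $\cK^{\otimes I}$ with $|I|=j$ are mutually orthogonal. Let $b=\bigotimes_{s\in I}k_s$. Let $\bar k_s\in\Ind(\cK)$ be the cofiber of the coreflection of $k_s$ into $\Ind(\Sp^\omega)$, so that $\map(\mathbb S,\bar k_s)=0$. Put $\bar b=\bigotimes_{s\in I}\bar k_s$. Changing one factor at a time, we see that the fiber of $b\to\bar b$ lies in $\Ind(\cR_{j-1})$. If $I'$ omits some $s\in I$, then $\map(-,\bar b)$ vanishes on $\cK^{\otimes I'}$ by \eqref{eq:maps}, because the factor $\map(\mathbb S,\bar k_s)$ occurs. In particular it vanishes on $\cR_{j-1}$. Lemma~\ref{lem:quotient}~(\ref{quot:ind}) now gives
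\[
\map_{\cR_j/\cR_{j-1}}(a,b)\simeq\map(a,\bar b)=0
\]
for all $a\in\cK^{\otimes I'}$ with $|I'|=j$ and $I'\neq I$.
\end{proof}

\subsection{The target of the transfer}\label{subsec:target}

Fix a $G$--category $\cC$, a number $N$, and a $G$--set $S$ with stabilizers in $\cF$. Put $\Delta=\Delta_N(S)$. For $A\subseteq\Delta$, let $A^r$ be the set of points at distance at most $r$ from some point of $A$. The letters $\delta$ and $\eta$ will denote \emph{null sequences}, that is, sequences of non-negative real numbers converging to $0$. They form a directed set under the termwise order.

Let $\cP$ be the poset of non-empty subsets of $\Delta$. The group $G$ acts on $\Fun(\cP,\Ind(\cC))$ by conjugation. For $c\in\cC$ and $A\in\cP$, let $c[A]$ be the left Kan extension of $c$ from the object $A$. Its value at $A'$ is $c$ if $A\subseteq A'$ and is $0$ otherwise. We have $\map(c[A],E)\simeq\map(c,E(A))$ and $g(c[A])\simeq(gc)[gA]$.

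For a stable $\infty$--category $\cD$, put $\cD^\infty=\colim_m\prod_{n\geq m}\cD$. Its objects are sequences, and finitely many terms may be ignored. We work in
\[
\cE:=\Fun(\cP,\Ind(\cC))^\infty,
\]
which we regard as small in a larger universe.

\begin{definition}
A \emph{module} is an object $a\in\cE$ given by finite sums
\[
a_n=\bigoplus_{i\in I_n}c_i[A_i]
\]
such that $\max_{i\in I_n}\diam A_i\to0$. It is \emph{supported in} $U\subseteq\Delta$ if all $A_i$ lie in $U$. It is \emph{near} $V\subseteq\Delta$ if there is a null sequence $\eta$ such that $A_i$ meets $V^{\eta_n}$ for all $n$ and $i\in I_n$. An \emph{enlargement} is a morphism of modules $a'\to a$ which is a sum of the canonical maps $c_i[A'_i]\to c_i[A_i]$ for sets $A_i\subseteq A'_i$.

For $G$--invariant subsets $U,V\subseteq\Delta$, let $\cA(U)\subseteq\cE$ be the full stable subcategory generated by the modules supported in $U$. Let $\cN(U,V)\subseteq\cA(U)$ be generated by those of these modules which are near $V$, and by the cofibers of all enlargements between modules supported in $U$. The $G$--category $\cB(U,V)$ is the idempotent completion of $\cA(U)/\cN(U,V)$. Put $\cB:=\cB(\Delta,\emptyset)$.
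\end{definition}

Write $\prod'$ for the product modulo the direct sum. For a module $a$ and $E\in\cE$ we have
\begin{equation}\label{eq:yoneda}
\pi_*\map_\cE(a,E)\cong\sideset{}{'}\prod_n\ \bigoplus_{i\in I_n}\pi_*\map\bigl(c_i,E_n(A_i)\bigr).
\end{equation}
Let $a$ be supported in $U$. Define a module $a^\delta=a^\delta_{U,V}$ by deleting from $a_n$ the summands for which $A_i$ meets $V^{\delta_n}$, and replacing each remaining $A_i$ by $A_i^{\delta_n}\cap U$. As $\delta$ varies, these modules form an inverse system over $a$.

\begin{lemma}\label{lem:morphisms}
For modules $a$ and $b$ supported in $U$ we have
\[
\map_{\cB(U,V)}(a,b)\simeq\colim_\delta\map_\cE(a^\delta,b).
\]
\end{lemma}

\begin{proof}
The cofiber of $a^\delta\to a$ lies in $\cN(U,V)$. By Lemma~\ref{lem:quotient}~(\ref{quot:pro}), it suffices to show that $\colim_\delta\map(a^\delta,-)$ vanishes on the generators of $\cN(U,V)$.

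Write $b_n=\bigoplus_jc'_j[B_j]$. By \eqref{eq:yoneda}, an element of $\pi_*\map(a^\delta,b)$ is represented by a sequence of matrices with entries in $\pi_*\map(c_i,c'_j)$. The entry in column $i$ and row $j$ is allowed to be non-zero exactly if
\begin{equation}\label{eq:support}
A_i\cap V^{\delta_n}=\emptyset\quad\text{and}\quad B_j\subseteq A_i^{\delta_n}.
\end{equation}
Increasing $\delta$ erases the columns which now violate the first condition, and keeps all other entries.

If each $B_j$ meets $V^{\eta_n}$, then passing from $\delta$ to $\delta+\eta$ erases every non-zero column. So the colimit vanishes if $b$ is near $V$.

Let $b'\to b$ be an enlargement whose sets $B'_j\subseteq U$ have diameter at most $\eta_n$. The matrices for $b'$ form a subgroup of those for $b$. Moreover, $B_j\subseteq A_i^{\delta_n}$ implies $B'_j\subseteq A_i^{\delta_n+\eta_n}$. So $b'\to b$ induces an isomorphism in the colimit.
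\end{proof}

\begin{lemma}[Excision]\label{lem:excision}
The sequence $\cB(U,V)\to\cB(\Delta,V)\to\cB(\Delta,U\cup V)$ is exact.
\end{lemma}

\begin{proof}
Condition \eqref{eq:support} does not involve $U$. Hence $a^\delta_{\Delta,V}\to a^\delta_{U,V}$ induces an equivalence on $\map(-,b)$ for $b$ supported in $U$. By Lemma~\ref{lem:morphisms}, the first functor is fully faithful.

It remains to see that $\cN(\Delta,U\cup V)$ is generated by its subcategories $\cN(\Delta,V)$ and $\cA(U)$. A module near $U\cup V$ is the sum of a module near $V$ and a module $a$ near $U$. For the latter, choose points $u_i\in U$ whose distances to the $A_i$ tend to $0$ uniformly. The inclusions $A_i\subseteq A_i\cup\{u_i\}\supseteq\{u_i\}$ connect $a$ by two enlargements to a module supported in $U$.
\end{proof}

\subsection{Vanishing of the target}

\begin{proposition}\label{prop:target}
If $\cC$ is $\cF$--flasque, then $\bfK^G(\cB)=0$.
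\end{proposition}

\begin{proof}
Order the masses of a measure $z\in\Delta$ as $z_1\geq\dots\geq z_N\geq z_{N+1}=0$. Since $z_1\geq1/N$, the $G$--invariant sets
\[
U_k=\{z\in\Delta\mid z_k-z_{k+1}\geq N^{-2}\},\qquad1\leq k\leq N,
\]
cover $\Delta$. We will show that $\cB(U_k,V)$ is flasque for every $V$. Applying Lemma~\ref{lem:excision} $N$ times then gives $\bfK^G(\cB(\Delta,\emptyset))\simeq\bfK^G(\cB(\Delta,\Delta))$, and $\cB(\Delta,\Delta)=0$.

Let $T$ be the $G$--set of $k$--element subsets of $S$. Its stabilizers lie in $\cF$. For $t\in T$, let $U_{k,t}$ consist of those $z\in U_k$ whose $k$ heaviest points form the set $t$. Let $z\in U_{k,t}$ and $z'\in U_{k,t'}$ with $t\neq t'$, and pick $s\in t\smallsetminus t'$ and $s'\in t'\smallsetminus t$. Then $z(s)-z(s')$ and $z'(s')-z'(s)$ are both at least $N^{-2}$, so $d(z,z')\geq2N^{-2}$.

Let $\cD_t\subseteq\Fun(\cP,\Ind(\cC))$ be the thick subcategory generated by the $c[A]$ with $A\subseteq U_{k,t}$. These subcategories are mutually orthogonal, because $\map(c[A],c'[B])=0$ unless $B\subseteq A$. So they generate a $G$--category $\cD$ which splits over $T$. For a module supported in $U_k$ and large $n$, each $A_i$ lies in a single $U_{k,t}$, by the estimate above. Thus $\cA(U_k)\subseteq\cD^\infty$.

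For one $t$ in each orbit, choose a swindle $\Theta_t$ on the $G_t$--category $\cC$. Postcomposition with $\Ind(\Theta_t)$ is a swindle on the $G_t$--category $\cD_t$. Inducing up to $G$ and summing over the orbits, we obtain a swindle $\Theta$ on $\cD$. For $A\subseteq U_{k,gt}$, it sends $c[A]$ to $(g\Theta_tg^{-1}c)[A]$, naturally in $A$. Apply $\Theta$ termwise to $\cD^\infty$. As it does not change the sets $A_i$, it preserves modules, enlargements and the property of being near $V$. Hence it induces a swindle on $\cB(U_k,V)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vanishing}}\label{subsec:main}

The next proposition is proved in Section~\ref{sec:transfer}.

\begin{proposition}[Transfer]\label{prop:transfer}
Let $\sigma_1\subseteq\sigma_2\subseteq\cdots$ be finite sets with union $G$. For $n\geq1$, let $Y_n$ be an $(N,\sigma_n,1/n)$--transfer space, with subspace $X_n$ and map $f_n\colon Y_n\to\Delta$. Then the $G$--functor $\cC\to\cC^\infty$, $c\mapsto(Y_n\otimes c)_n$, factors through $\cB$.
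\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Suppose the theorem fails for $x$ and $N$, and exhaust $G$ by finite sets $\sigma_1\subseteq\sigma_2\subseteq\cdots$. Then there are $(N,\sigma_n,1/n)$--transfer spaces $Y_n$ with $[Y_n]x\neq0$ for all $n$. Let $S$ be the disjoint union of the $G$--sets belonging to the $Y_n$. By Propositions~\ref{prop:target} and~\ref{prop:transfer}, the functor $(Y_n\otimes-)_n$ sends $x$ to zero in
\[
\pi_*\bfK^G(\cC^\infty)\cong\colim_m\pi_*\bfK^G\Bigl(\prod_{n\geq m}\cC\Bigr).
\]
So the image of $x$ is already zero at some stage $m$. Projecting to the $m$--th factor gives $[Y_m]x=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
By Theorem~\ref{thm:vanishing}, $\bfK^G$ vanishes on all $\cF$--flasque $G$--categories. Now apply Proposition~\ref{prop:obstruction} to $Z\otimes\Sp^\omega$.
\end{proof}

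\subsection{Almost equivariant maps from long covers}

We first recall the standard passage from covers to maps. Let $\Lambda$ be either $\RR$ or a finitely generated group, and let $|\lambda|$ be the absolute value or the word length.

\begin{lemma}\label{lem:covers}
Let $Z$ be a locally compact metrizable space with a proper cocompact action of $G$ and a commuting continuous action of $\Lambda$. Let $\beta>0$. Let $\cU$ be a $G$--invariant open cover such that each point lies in at most $N$ members, and each set $\{\lambda z\mid|\lambda|\leq\beta\}$ lies in some member. Then there is a continuous $G$--map $\psi\colon Z\to\Delta_N(\cU)$ with $d(\psi(\lambda z),\psi(z))\leq4N|\lambda|/\beta$ for all $\lambda$ and $z$.
\end{lemma}

\begin{proof}
The open sets $U'=\{z\mid\lambda z\in U\text{ for all }|\lambda|\leq\beta\}$, $U\in\cU$, cover $Z$. Choose finitely many $U_j\in\cU$ and continuous functions $\chi_j\colon Z\to[0,1]$ with compact support in $U'_j$, such that the $G$--translates of the sets $\chi_j^{-1}(1)$ cover $Z$. Put
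\[
w_U(z)=\sup\bigl\{(1-|\lambda|/\beta)\,\chi_j(g^{-1}\lambda z)\bigm||\lambda|\leq\beta,\ gU_j=U\bigr\},
\]
where $\sup\emptyset=0$. Locally only finitely many pairs $(g,j)$ contribute, so $w\colon Z\to\ell^1(\cU)$ is a continuous $G$--map. If $w_U(z)>0$, then $z\in U$. For each $z$, some $w_U(z)$ equals $1$. Finally, $|w_U(\lambda z)-w_U(z)|\leq|\lambda|/\beta$. Hence $\psi=w/\lVert w\rVert_1$ is as required.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $Z$ be a finite-dimensional proper metric space with a proper cocompact isometric $G$--action and a commuting continuous flow $\Phi$. Put $N=7\dim Z+8$. For all $\alpha,\epsilon>0$ there are a $G$--set $S$ with virtually cyclic stabilizers and a uniformly continuous $G$--map $\psi\colon Z\to\Delta_N(S)$ such that $d(\psi(\Phi_tz),\psi(z))\leq\epsilon$ for all $z$ and $|t|\leq\alpha$.
\end{lemma}

\begin{proof}
By Kasprowski--R\"uping \cite[Theorem~1.1]{KR}, for every $\beta$ there is a cover as in Lemma~\ref{lem:covers}, for $\Lambda=\RR$ and this $N$, whose members have virtually cyclic stabilizers. Take $\beta=4N\alpha/\epsilon$. Uniform continuity follows from cocompactness.
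\end{proof}

\subsection{CAT(0)--groups}

The flow estimate in the next proof is that of Bartels--L\"uck \cite{BL-flow}. We keep the honest action on the whole space, where they use a homotopy action on a ball.

\begin{theorem}\label{thm:cat0}
Every $\CAT(0)$--group lies in $\FJ$.
\end{theorem}

\begin{proof}
If $G$ is a $\CAT(0)$--group, so is $G\wr F$. It therefore suffices to verify the hypothesis of Corollary~\ref{cor:criterion} for $(G,\VCY)$. Let $G$ act properly, cocompactly and isometrically on the finite-dimensional $\CAT(0)$--space $Y$, which is then proper \cite[I.8.4]{BH}. We show that $Y$ itself is the required transfer space.

Let $\FS$ be the space of generalized geodesics. These are the continuous maps $\gamma\colon\RR\to Y$ which are isometric on an interval and locally constant outside it. It carries the flow $(\Phi_s\gamma)(t)=\gamma(t+s)$ and the metric
\[
d(\gamma,\gamma')=\int_\RR\tfrac12e^{-|t|}\,d(\gamma(t),\gamma'(t))\,dt.
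\]
It satisfies the hypotheses of Lemma~\ref{lem:flow} by \cite[Sections~1 and~2]{BL-flow}. There the non-constant generalized geodesics are shown to form a finite-dimensional space, and the constant ones form a closed copy of $Y$. Since generalized geodesics are $1$--Lipschitz, we have
\begin{equation}\label{eq:FS}
d(\gamma,\gamma')\leq\max_{|t|\leq m}d(\gamma(t),\gamma'(t))+2e^{-m}.
\end{equation}
Let $\gamma_{o,y}\in\FS$ be the generalized geodesic which leaves $o$ at time $0$ and stops at $y$. It depends continuously on $y$.

Fix $o\in Y$. Given $\sigma$ and $\epsilon$, choose $\alpha>0$ with $d(o,go)\leq\alpha$ for all $g\in\sigma$. Let $\psi\colon\FS\to\Delta_N(S)$ be given by Lemma~\ref{lem:flow} for $\alpha$ and $\epsilon/2$. Choose $m\geq2$ so large that $m^2-m\geq\alpha$, and that points at distance at most $4\alpha/(m-1)+2e^{-m}$ in $\FS$ have images under $\psi$ at distance at most $\epsilon/2$. Let $X$ be the closed ball of radius $m^2+m$ about $o$, and put
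\[
f(y)=\psi(\Phi_{m^2}\gamma_{o,y}).
\]
We check the conditions of Definition~\ref{def:transfer-space}, after increasing $N$ to at least $2\dim Y+1$.

(\ref{ts:finite}) The ball $X$ is compact and locally contractible, and it embeds in $\RR^N$. So it is a retract of a finite polyhedral neighborhood \cite[Theorem~A.7]{Hatcher}.

(\ref{ts:equiv}) Let $g\in\sigma$, $o'=go$ and $y\in gX$. We have to compare $f(y)$ with $gf(g^{-1}y)=\psi(\Phi_{m^2}\gamma_{o',y})$. Put $r=d(o',y)\leq m^2+m$ and $s=d(o,y)-r$, so that $|s|\leq\alpha$. For $|t|\leq m$, the points
\[
p'=\gamma_{o',y}(m^2+t)\quad\text{and}\quad p=\gamma_{o,y}(m^2+s+t)
\]
both have distance $u=\max\{0,r-m^2-t\}\leq2m$ from $y$. If $u=0$, they coincide. Otherwise $r>m^2-m$. By convexity of the metric, $p'$ is then within $\alpha u/r$ of the point of $[y,o]$ at distance $(r+s)u/r$ from $y$. That point is within $\alpha u/r$ of $p$. Hence $d(p,p')\leq4\alpha/(m-1)$. By \eqref{eq:FS} and the choice of $m$, the point $\psi(\Phi_{m^2}\gamma_{o',y})$ is within $\epsilon/2$ of $\psi(\Phi_{m^2+s}\gamma_{o,y})$. By the choice of $\psi$, the latter is within $\epsilon/2$ of $f(y)$.

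(\ref{ts:retract}) Push $Y$ into $X$ along the geodesics to $o$. For $g\in\sigma$ the ball $gX$ is convex and contains $o$, so it stays inside itself. Along a track, the restriction of $\gamma_{o,y}$ to $(-\infty,m^2+m]$ does not change. By \eqref{eq:FS}, the image of the track under $f$ has diameter at most $\epsilon/2$.
\end{proof}

\subsection{Hyperbolic groups}

\begin{lemma}\label{lem:wreath}
Let $F$ be a finite group. Let $Y$ be an $(N,\sigma,\epsilon)$--transfer space for $G$ over $\VAB$ with $X=Y$. Then $Y^F$ is an $((N+1)^{|F|},\sigma^F\times F,|F|\epsilon)$--transfer space for $G\wr F$ over $\VAB$.
\end{lemma}

\begin{proof}
Send $(y_i)_{i\in F}$ to the product of the measures $f(y_i)$, which is a measure on $S^F$. The distance between two product measures is at most the sum of the distances between their factors. A stabilizer of the action of $G\wr F$ on $S^F$ contains a product of stabilizers of $S$ with finite index.
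\end{proof}

\begin{theorem}
Every hyperbolic group $G$ lies in $\FJ$.
\end{theorem}

\begin{proof}
Let $Y$ be a Rips complex of $G$ with large parameter, compactified by the Gromov boundary. It is a compact finite-dimensional absolute retract \cite[Theorem~1.2]{BM}. So it is contractible and a retract of a finite complex.

Let $G$ act diagonally on $Z=G\times Y$, and let $\Lambda=G$ act by $\lambda(h,y)=(h\lambda^{-1},y)$. By Bartels--L\"uck--Reich \cite[Theorem~1.2]{BLR-cover}, there is an $N$ such that for every $\beta$ there is a cover of $Z$ as in Lemma~\ref{lem:covers} whose members have virtually cyclic stabilizers. For the resulting map $\psi$, put $f(y)=\psi(1,y)$. Then
\[
d(f(gy),gf(y))=d(\psi(1,gy),\psi(g,gy))\leq4N|g|/\beta.
\]
So, after increasing $N$ once, $Y$ is an $(N,\sigma,\epsilon)$--transfer space with $X=Y$ for all $\sigma$ and $\epsilon$. By Lemma~\ref{lem:wreath} and Corollary~\ref{cor:criterion}, $(G\wr F,\VAB)$ satisfies the Isomorphism Conjecture. The groups in $\VAB$ lie in $\FJ$, so Lemma~\ref{lem:inheritance}~(\ref{inh:trans}) finishes the proof.
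\end{proof}

\section{Construction of the transfer}\label{sec:transfer}

We now prove Proposition~\ref{prop:transfer}, keeping its notation and that of Section~\ref{subsec:target}. Up to equivalence, the transfer will send $c$ to the sequence of functors $A\mapsto(X_n\cap f_n^{-1}(A))\otimes c$. We have to show that this defines an object of $\cB$, and that the construction can be made equivariant.

\subsection{Enlarging the target category}

Evaluation at $\Delta\in\cP$ is a $G$--functor $\ev\colon\cE\to\Ind(\cC)^\infty$. It sends modules into $\cC^\infty$ and enlargements to equivalences. In this section, $a^\delta$ means $a^\delta_{\Delta,\emptyset}$. Let $\cZ\subseteq\cE$ be the full subcategory of those $E$ for which
\[
\ev(E)=0\qquad\text{and}\qquad\colim_\delta\map(a^\delta,E)=0\text{ for all modules }a.
\]
It is stable and $G$--invariant. By the proof of Lemma~\ref{lem:morphisms}, it contains $\cN(\Delta,\emptyset)$. Let $\widehat\cB$ be the idempotent completion of $\cE/\cZ$. By Lemma~\ref{lem:quotient}~(\ref{quot:pro}), the morphisms between modules in $\widehat\cB$ are given by the formula of Lemma~\ref{lem:morphisms}. Hence $\cB$ is a thick subcategory of $\widehat\cB$. The functor $\ev$ descends to $\widehat\cB$ and maps $\cB$ into $\cC^\infty$.

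By a \emph{diagram} $E$ we mean a sequence of topological spaces $E_n(\Delta)$ with subspaces $E_n(A)$, $A\in\cP$, which increase with $A$. For $c\in\cC$, the functors $A\mapsto E_n(A)\otimes c$ form an object $E\otimes c$ of $\cE$.

\begin{lemma}\label{lem:deformation}
Let $E\subseteq E'$ be diagrams and let $\eta$ be a null sequence. Suppose that for almost all $n$ there is a strong deformation retraction $(\rho_t)$ of $E'_n(\Delta)$ onto $E_n(\Delta)$ with
\[
\rho_t(E'_n(A))\subseteq E'_n(A^{\eta_n})\quad\text{and}\quad\rho_1(E'_n(A))\subseteq E_n(A^{\eta_n})
\]
for all $A$ and $t$. Then $E\otimes c\to E'\otimes c$ is an equivalence in $\widehat\cB$.
\end{lemma}

\begin{proof}
The functor $\ev$ sends this morphism to an equivalence. Composing the map $\rho_1\colon E'_n(A)\to E_n(A^{\eta_n})$ on either side with the inclusion of $E$ into $E'$ gives a structure map of $E$ or of $E'$, up to homotopy. Let $a$ be a module and take $A=A_i^{\delta_n}$. By \eqref{eq:yoneda}, we obtain homomorphisms
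\[
\pi_*\map(a^\delta,E'\otimes c)\to\pi_*\map(a^{\delta+\eta},E\otimes c)
\]
whose composites on either side with the maps induced by $E\subseteq E'$ are the transition maps from $\delta$ to $\delta+\eta$. So $E\subseteq E'$ induces a bijection in the colimit, and the cofiber lies in $\cZ$.
\end{proof}

\subsection{The transfer on objects}

Let $J$ be the poset of finite non-empty subsets of $G$. For $\tau\in J$, define a diagram $E^\tau$ by
\[
E^\tau_n(A)=\{gy\mid g\in\tau,\ y\in X_n,\ gf_n(y)\in A\}\subseteq Y_n.
\]
Write $E^1$ for $E^{\{1\}}$. Then $E^1_n(A)=X_n\cap f_n^{-1}(A)$ and $E^\tau_n(\Delta)=\tau X_n$. For $h\in G$ we have
\begin{equation}\label{eq:equivariance}
h\cdot E^\tau_n(A)=E^{h\tau}_n(hA).
\end{equation}

\begin{lemma}\label{lem:finite}
The object $E^1\otimes c$ of $\widehat\cB$ lies in $\cB$.
\end{lemma}

\begin{proof}
Choose a finite complex $L_n\supseteq X_n$ of dimension at most $N$ and a retraction $r_n\colon L_n\to X_n$. Subdivide $L_n$ so that $A_e:=f_nr_n(e)$ has diameter at most $1/n$ for each closed simplex $e$. Let $L_n(A)$ be the subcomplex consisting of the simplices $e$ with $A_e\subseteq A$. This defines a diagram $L$. The skeleta give a filtration of $L\otimes c$ with $N+1$ steps, whose subquotients are the modules
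\[
\Bigl(\bigoplus_{e\subseteq L_n,\ \dim e=j}(\Sigma^jc)[A_e]\Bigr)_n.
\]
Hence $L\otimes c$ lies in $\cB$.

Put $E_n(A)=X_n\cap L_n(A)$. Then $E_n(A)\subseteq E^1_n(A)\subseteq E_n(A^{1/n})$. By Lemma~\ref{lem:deformation}, applied to the constant deformation, $E\otimes c\to E^1\otimes c$ is an equivalence in $\widehat\cB$. The inclusion $E\to E^1$ factors as $E\subseteq L\xrightarrow{r}E^1$. So $E^1\otimes c$ is a retract of $L\otimes c$.
\end{proof}

\begin{lemma}\label{lem:constant}
For $\tau\subseteq\tau'$, the morphism $E^\tau\otimes c\to E^{\tau'}\otimes c$ is an equivalence in $\widehat\cB$.
\end{lemma}

\begin{proof}
By two-out-of-three and \eqref{eq:equivariance}, we may assume that $\tau=\{1\}$. Let $n$ be so large that $\tau'\subseteq\sigma_n$, and let $(\rho_t)$ be the deformation from Definition~\ref{def:transfer-space}~(\ref{ts:retract}). It restricts to a strong deformation retraction of $\tau'X_n$ onto $X_n$.

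Let $g\in\tau'$ and $y\in X_n$ with $gf_n(y)\in A$. We have $\rho_t(gy)=gy'$ for some $y'\in X_n$. Consecutive points in the list
\[
gf_n(y),\quad f_n(gy),\quad f_n(gy'),\quad gf_n(y')
\]
have distance at most $1/n$. Hence $\rho_t(gy)\in E^{\tau'}_n(A^{3/n})$ and $\rho_1(gy)\in E^1_n(A^{3/n})$. Now apply Lemma~\ref{lem:deformation}.
\end{proof}

\subsection{The transfer functor}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $G$ act on $J$ by translation and on functor categories by conjugation. By \eqref{eq:equivariance}, the spaces $E_n^\tau(A)$ form a strictly equivariant diagram on $J\times\cP$. They therefore define an equivariant functor
\[
J\to\Fun^{\mathrm{ex}}(\cC,\widehat\cB),\qquad\tau\mapsto E^\tau\otimes-.
\]
By Lemma~\ref{lem:constant} it inverts all morphisms, so it factors equivariantly through the $\infty$--groupoid $|J|$. As $J$ is directed, $|J|$ is contractible. We thus obtain a homotopy fixed point, that is, a $G$--functor $\trans\colon\cC\to\widehat\cB$. Its underlying functor is $E^1\otimes-$, so it takes values in $\cB$ by Lemma~\ref{lem:finite}.

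The inclusions $\tau X_n\subseteq Y_n$ define an equivariant natural transformation from the functor $\tau\mapsto\ev(E^\tau\otimes-)$ to the constant functor with value $(Y_n\otimes-)_n$. For each $\tau$, these inclusions are homotopy equivalences for almost all $n$. Indeed, after a translation we may assume $1\in\tau$, and then both spaces deformation retract onto $X_n$. Passing to $|J|$, we obtain an equivalence of $G$--functors $\ev\circ\trans\simeq(Y_n\otimes-)_n$.
\end{proof}

\section{Poly-cyclic groups, lattices and 3--manifolds: End of the proof}\label{sec:rest}

It remains to treat the last three classes in Theorem~\ref{thm:main}~(\ref{main:groups}). We use Theorem~\ref{thm:main}~(\ref{main:inheritance}) freely.

\subsection{Virtually poly-cyclic groups}

We follow the Farrell--Hsiang method as developed in \cite{BFL}. The use of Oliver's theorem in this context comes from \cite{Winges,UW}. Here the method is a second application of Theorem~\ref{thm:vanishing}.

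A finite group $D$ is a \emph{Dress group} if there are primes $p,q$ and subgroups $D_0\trianglelefteq D_1\trianglelefteq D$ such that $D_0$ is a $p$--group, $D_1/D_0$ is cyclic and $D/D_1$ is a $q$--group. Subgroups and quotients of $D$ are Dress groups for the same primes. By Oliver \cite[Theorem~7]{Oliver}, every other finite group acts on a finite contractible simplicial complex without a global fixed point.

\begin{lemma}\label{lem:dress}
Let $Q$ be a finite quotient of $G$, let $\cC$ be a $G$--category and let $x\in\pi_*\bfK^G(\cC)$. If $[Q/D]x=0$ for all Dress subgroups $D\subseteq Q$, then $x=0$.
\end{lemma}

\begin{proof}
We show $[Q/H]x=0$ for all $H\subseteq Q$ by induction on $|H|$. The case $H=Q$ is the assertion. If $H$ is not a Dress group, let $L$ be a finite contractible $H$--CW--complex without fixed points. Then $[Q/H]=[Q\times_HL]$. By additivity applied to the skeleta, this is a sum of terms $\pm[Q/H']$ with $H'\subsetneq H$.
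\end{proof}

\begin{lemma}\label{lem:quotients}
Let $\Gamma=\ZZ^k\rtimes_M\ZZ$, where no eigenvalue of $M\in\mathrm{GL}_k(\ZZ)$ is a root of unity, and let $N=7k+15$. For all $\sigma$ and $\epsilon$ there is a finite quotient $Q$ of $\Gamma$ such that $Q/D$ is an $(N,\sigma,\epsilon)$--transfer space over $\VAB$ for every Dress subgroup $D\subseteq Q$.
\end{lemma}

\begin{proof}
Call a finite $\Gamma$--set \emph{large} if it is an $(N,\sigma,\epsilon)$--transfer space over $\VAB$. Only condition (\ref{ts:equiv}) of Definition~\ref{def:transfer-space} matters, so a finite $\Gamma$--set which maps to a large one is large. We first find $\nu$ such that the $\Gamma$--sets $\ZZ/m$ and $(\ZZ/\ell)^k$ are large for all $m,\ell\geq\nu$. Here $\Gamma$ acts on the first through $\Gamma\to\ZZ$, and on the second affinely.

For $\ZZ/m$, take $S=\ZZ$ and let $f(i)$ be the measure with mass $\max\{0,1-|j|/m\}$ at each integer $j$ in the class $i$. For $g=(a,b)\in\Gamma$ we have $d(f(gi),gf(i))\leq2|b|/m$.

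For $(\ZZ/\ell)^k$, let $\Gamma$ act on $Z=\RR^k\times\RR$ by $(a,b)(w,t)=(a+M^bw,b+t)$. Equip $Z$ with an invariant Riemannian metric and with the flow in the last coordinate. Let $\psi\colon Z\to\Delta_N(S)$ be given by Lemma~\ref{lem:flow} for $\epsilon/2$ and an $\alpha$ which bounds $|b|$ for all $(a,b)\in\sigma$. We have $(\ZZ/\ell)^k=\Gamma/\Gamma_\ell$ with $\Gamma_\ell=\ell\ZZ^k\rtimes\ZZ$. Let $\Gamma_\ell$ act on $S$ through the isomorphism $\Gamma_\ell\to\Gamma$, $(v,j)\mapsto(v/\ell,j)$. Then $u(v,j)=\psi(v/\ell,j)$ defines a $\Gamma_\ell$--map $u\colon\Gamma\to\Delta_N(S)$, and we can put
\[
f\colon\Gamma/\Gamma_\ell\to\Delta_N(\Gamma\times_{\Gamma_\ell}S),\qquad h\Gamma_\ell\mapsto h\cdot u(h^{-1}).
\]
Each coset $y$ has a representative $h$ with $h^{-1}=(v,0)$ and $v/\ell\in[0,1]^k$. For $g\in\sigma$ with $g^{-1}=(a,b)$ we get
\begin{align*}
d(f(gy),gf(y))&=d\bigl(\psi((v+a)/\ell,b),\psi(v/\ell,0)\bigr)\\
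&\leq\epsilon/2+d\bigl(\psi((v+a)/\ell,0),\psi(v/\ell,0)\bigr).
\end{align*}
By uniform continuity on compact sets, this is at most $\epsilon$ once $\ell$ is big enough. So $\nu$ exists.

Choose four distinct odd primes $\ell_1,\dots,\ell_4\geq\nu$ which divide none of the non-zero integers $\det(M^{2m}-1)$, $1\leq m<\nu$. By Dirichlet's theorem we can arrange that $\ell_j\equiv-1$ modulo $\ell_i-1$ for $i<j$. Then $\gcd(\ell_i-1,\ell_j-1)=2$. Let $Q$ be the image of $\Gamma$ in $\prod_i\Aff((\ZZ/\ell_i)^k)$.

Let $D\subseteq Q$ be a Dress subgroup for the primes $p,q$. Its preimage in $\Gamma$ projects onto $m\ZZ\subseteq\ZZ$ for some $m\geq1$. If $m\geq\nu$, then $Q/D$ maps to the large set $\ZZ/m$. So assume $m<\nu$.

Let $\ell$ be one of the $\ell_i$ different from $p$ and $q$. Let $D'_0\trianglelefteq D'_1\trianglelefteq D'$ be the images of $D_0$, $D_1$, $D$ in $\Aff((\ZZ/\ell)^k)$, and let $V$ be the group of translations in $D'$. Since $V$ is an $\ell$--group, it lies in $D'_1$ and meets $D'_0$ trivially. Hence $V$ is cyclic, and $[D'_1,V]\subseteq D'_0\cap V=1$. So $D'$ acts on $V$ through a $q$--group.

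If $V\neq1$, then $M^m$ therefore acts on the line $V$ by a scalar whose order is a power of $q$. This order divides $\ell-1$. It does not divide $2$, since $\ell\nmid\det(M^{2m}-1)$. This cannot happen for two different $\ell_i$, because the smaller of the two powers of $q$ would divide $2$.

There are at least two choices for $\ell$, so $V=1$ for one of them. Then $D'$ is generated by one affine map with linear part $M^m$. As $M^m-1$ is invertible modulo $\ell$, this map has a fixed point. Thus $Q/D$ maps to the large set $(\ZZ/\ell)^k$.
\end{proof}

\begin{theorem}\label{thm:polycyclic}
Every virtually poly-cyclic group lies in $\FJ$.
\end{theorem}

\begin{proof}
First let $\Gamma$ and $N$ be as in Lemma~\ref{lem:quotients}. Put $W=\Gamma\wr F$ and $N'=|F|(N+1)^{|F|}$. Let $\cC$ be a $\VAB$--flasque $W$--category and let $x\in\pi_*\bfK^W(\cC)$. By Theorem~\ref{thm:vanishing}, there are $\sigma\subseteq\Gamma$ and $\epsilon$ such that every $(N',\sigma^F\times F,|F|\epsilon)$--transfer space over $\VAB$ annihilates $x$.

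Take $Q$ from Lemma~\ref{lem:quotients}, and let $T$ be the disjoint union of the sets $Q/D$ over all Dress subgroups $D$. Then $T$ is an $(N,\sigma,\epsilon)$--transfer space. Let $f$ be the map on $T^F$ provided by Lemma~\ref{lem:wreath}.

Let $D\subseteq Q\wr F$ be a Dress subgroup. The projections of $D\cap Q^F$ to $Q$ are Dress groups, so $D\cap Q^F$ fixes a point of $T^F$. Hence $D$ has an orbit $\Omega\subseteq T^F$ with at most $|F|$ elements. Sending $wD$ to the average of $f$ over $w\Omega$ makes $(Q\wr F)/D$ an $(N',\sigma^F\times F,|F|\epsilon)$--transfer space. So $x=0$ by Lemma~\ref{lem:dress}. By Proposition~\ref{prop:obstruction}, $(W,\VAB)$ satisfies the Isomorphism Conjecture. Lemma~\ref{lem:inheritance}~(\ref{inh:trans}) gives $\Gamma\in\FJ$.

For a general virtually poly-cyclic group $G$, we use induction on the Hirsch length $h$. Finite groups lie in $\FJ$. If $h>0$, then $G$ has a normal subgroup $\ZZ^k$ with $k\geq1$, and the quotient lies in $\FJ$ by induction. The preimages of its infinite cyclic subgroups have the form $\Gamma=\ZZ^k\rtimes_M\ZZ$ and Hirsch length at most $h$. It remains to show $\Gamma\in\FJ$ when some eigenvalue of $M$ is a root of unity.

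Passing to a subgroup of finite index, we may assume that $\ker(M-1)\neq0$. This subgroup is central, and the quotient of $\Gamma$ by it lies in $\FJ$ by induction. The preimages of cyclic subgroups of this quotient are finitely generated abelian. Hence $\Gamma\in\FJ$.
\end{proof}

Extensions of virtually poly-cyclic groups by cyclic groups are virtually poly-cyclic, so we obtain the following.

\begin{corollary}\label{cor:extension}
If $G$ maps onto a group in $\FJ$ with virtually poly-cyclic kernel, then $G\in\FJ$. \qed
\end{corollary}

\subsection{Cocompact lattices}

The following reduction is in essence that of \cite{FJ,BFL}.

\begin{theorem}
A cocompact lattice $\Gamma$ in an almost connected Lie group $L$ lies in $\FJ$.
\end{theorem}

\begin{proof}
Passing to a subgroup of finite index, we may assume that $L$ is connected. Let $R$ be its radical, and let $K$ be the maximal compact connected normal subgroup of $L/R$. Then $\bar L=(L/R)/K$ is semisimple without compact factors. Let $H$ be the closure of the image of $\Gamma$ in $L/R$. By Auslander's theorem \cite[Theorem~8.24]{Rag}, its identity component $H^0$ is solvable.

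The kernel of $\Gamma\to\bar L$ maps to the compact Lie group $H\cap K$. So it has a subgroup of finite index inside the preimage of $H^0$ in $L$. This preimage is a connected solvable Lie group, and discrete subgroups of such groups are poly-cyclic \cite[Chapter~III]{Rag}. Thus the kernel is virtually poly-cyclic.

Since $K$ is compact, the image $\bar H$ of $H$ in $\bar L$ is closed. It has solvable Lie algebra, and $\bar L/\bar H$ is compact with a finite invariant measure. By the Borel density theorem \cite[Chapter~V]{Rag}, the Lie algebra of $\bar H$ is an ideal, hence zero. So the image of $\Gamma$ in $\bar L$ is a cocompact lattice. Its image in the adjoint group of $\bar L$ is again a cocompact lattice \cite[Chapter~V]{Rag}. The latter acts properly and cocompactly on the symmetric space and is therefore a $\CAT(0)$--group. As the center of $\bar L$ is finitely generated abelian, Corollary~\ref{cor:extension} applies.
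\end{proof}

\subsection{Manifolds of dimension at most three}

The strategy of the last proof is due to Roushon \cite{Roushon}, see also \cite{BFL}. We refer to \cite{AFW} for the prime decomposition, geometrization and other standard facts on $3$--manifolds.

\begin{theorem}
If $M$ is a connected manifold of dimension at most $3$, then $\pi_1(M)\in\FJ$.
\end{theorem}

\begin{proof}
After multiplying with a Euclidean space and passing to a double cover, we may assume that $M$ is an orientable $3$--manifold. Its fundamental group is the colimit of those of its compact connected $3$--dimensional submanifolds. By the prime decomposition, each of these groups is a free product of infinite cyclic groups and of the fundamental groups of the irreducible summands. So we may assume that $M$ is compact, orientable and irreducible.

Suppose that $\partial M\neq\emptyset$. Cutting along compressing discs splits $\pi_1(M)$ as a free product. We may therefore assume that $\partial M$ is incompressible and that $M$ is not a ball. The double of $M$ is then irreducible. Remove from it an open tubular neighborhood of an essential simple closed curve in $\partial M$. This curve lies in no ball, so the result $M'$ is irreducible, and its boundary is a torus. By Leeb \cite{Leeb}, a compact orientable irreducible $3$--manifold with non-empty toral boundary has a $\CAT(0)$ fundamental group. Now $M'$ contains $M$ minus a collar, and the double retracts onto $M$. So $\pi_1(M)$ embeds in $\pi_1(M')$ and lies in $\FJ$.

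Suppose that $M$ is closed. We may assume that $\pi_1(M)$ is infinite, so that $M$ is aspherical. By geometrization, $M$ is hyperbolic, is Seifert fibered, or contains an incompressible torus. In the first two cases, $\pi_1(M)$ maps onto a $\CAT(0)$--group with cyclic kernel, and Corollary~\ref{cor:extension} applies. In the third case, by Luecke \cite{Luecke}, either $M$ is finitely covered by a torus bundle over the circle, or $M$ has finite covers with arbitrarily large first Betti number. Torus bundles are covered by Theorem~\ref{thm:polycyclic}. So we may assume that $\pi_1(M)$ maps onto $\ZZ^2$.

The preimage of a trivial or infinite cyclic subgroup of $\ZZ^2$ is the fundamental group of a non-compact covering $\widehat M$ of $M$. It has cohomological dimension at most $2$. Let $M_0$ be a closed irreducible summand of a compact submanifold of $\widehat M$. Then $\pi_1(M_0)$ is a free factor of $\pi_1(\widehat M)$. It is either finite or of cohomological dimension $3$, so it must be trivial. The first two paragraphs now show that $\pi_1(\widehat M)\in\FJ$. Hence $\pi_1(M)\in\FJ$.
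\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
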